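\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\RRR}{\mathbb R}
\newcommand{\EEE}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{statement}{Statement}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Perfect billiard retroreflectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A body with mirror surface is a perfect retroreflector if it sends almost every incident ray back in exactly the opposite direction. We construct a bounded perfect retroreflector in each dimension $d\ge2$. It is homeomorphic to a ball. Its boundary has finite area and consists of countably many flat faces and a closed set of zero area. All rays, except for an arbitrarily small portion, are reflected exactly $d$ times. We also prove that infinitely many faces are necessary: no bounded piecewise smooth body is a perfect retroreflector.
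\end{abstract}

\section{Introduction}\label{sect intro}

A \emph{retroreflector} returns light towards its source. The familiar cube corner does this exactly, but only for some of the rays that hit it. A body that does it for almost all rays is called a \emph{perfect retroreflector}. If the device may use nothing but mirrors, its design is a problem about the billiard in the exterior of a body. Unbounded solutions are easy to find: the complement of an orthant is one of them. This paper is about bounded ones.

Plakhov \cite{P} collected four constructions that come close to perfection. The \emph{mushroom} \cite{PG,P06} works in any dimension, but it reverses the rays only approximately, so its scattering law converges to the ideal one only weakly. The \emph{helmet} \cite{GPT} is a single planar shape with a small error, found numerically. The \emph{tube} of Bachurin, Khanin, Marklof and Plakhov \cite{BKMP} and the \emph{notched angle}, which is the subject of the main theorem of \cite{P}, reverse most rays exactly. For them the convergence holds in norm. Both are planar, and in both the typical number of reflections grows without bound as the portion of lost rays decreases. Later, Angel, Burdzy and Sheffield \cite{ABS} showed that every admissible reflection law in the plane is a weak limit of laws realized by mirrors, with two reflections for most rays. It was left open in \cite{P} whether a bounded perfect retroreflector exists, and also whether the tube and the notched angle have analogues in higher dimensions. We know of no later progress on these questions.

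Here we settle the existence question in all dimensions. The answer depends on the number of pieces allowed in the boundary. With countably many flat pieces (the notched angle also has countably many), a perfect retroreflector exists, and it can be carved out of any given polyhedron. With finitely many smooth pieces it does not exist. Along the way we obtain ordinary polyhedra in $\RRR^d$ that reverse all but an arbitrarily small portion of the rays exactly, in $d$ reflections.

The construction uses several known devices. These are the cube corner, the mushroom-shaped hollow \cite{Bun,PG}, the sorting of rays by direction in a large cavity with a small opening \cite{P09,ABS}, and the filling of a boundary by hollows of decreasing sizes \cite{PG}. Bodies with infinitely many pieces were used by Plakhov and Roshchina \cite{PR} to obtain invisibility in two and three directions. The new ingredient is a way of correcting errors. We cover a part of the surface with absorbing paint, so that every ray that avoids the paint is reversed. Then we replace most of the paint with tiny retroreflectors. A ray that was absorbed now turns around and retraces its whole path, however complicated, along parallel segments. The painted area decreases geometrically when this is repeated, and almost every ray is affected only finitely many times.

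Section \ref{sect prelim} contains the definitions. In section \ref{sect results} we state the results and compare them with the earlier constructions. The perfect retroreflector is built in section \ref{sect construction}, and piecewise smooth bodies are treated in section \ref{sect smooth}. Two elementary verifications are placed in the appendix.

\section{Mathematical preliminaries}\label{sect prelim}

\subsection{Bodies and particles}

Let $d\ge2$. A \emph{body} is a compact set $B\subset\RRR^d$ that is the closure of its interior. \emph{Area} means $(d-1)$-dimensional Hausdorff measure and is denoted by $|\cdot|$. A point of $\pl B$ is \emph{regular} if $\pl B$ is a $C^1$ hypersurface near it, and \emph{flat} if $B$ coincides with a closed half-space near it. A \emph{polyhedron} is a finite union of $d$-dimensional convex polytopes. Its non-flat boundary points are called \emph{edge points}.

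A particle comes from infinity with unit velocity $v$ and is reflected elastically at regular points of $\pl B$. We identify it with the oriented line $\xi+vt$, $\xi\in v^\perp$, along which it comes. The set of particles carries the measure $d\mu=d\xi\,dv$. A particle is \emph{incident} on $B$ if its line meets $B$.

\begin{definition}
A particle is \emph{reversed} if it makes finitely many reflections and then goes to infinity with the velocity $v^+=-v$. It is \emph{simple} if it is reversed after exactly $d$ reflections. A body is a \emph{perfect retroreflector} if almost every incident particle is reversed.
\end{definition}

Put $S_-=\{v\in S^{d-1}: v_d<0\}$. For $V\subset S_-$ let $\omega(V)=\int_V|v_d|\,dv$, and let $\omega_0=\omega(S_-)$. The lines that cross a horizontal set $A$ with direction in $V$ have measure $\omega(V)|A|$.

We use the invariance of the billiard measure (see, e.g., \cite{Tab}) in the following form. Consider the billiard outside a polyhedron. Let $E$ be a measurable set of pairs $(x,v)$, where $x$ ranges over a finite union of $(d-1)$-dimensional polytopes with unit normal $n(x)$. Then
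\begin{equation}\label{invariance}
\mu\{\text{particles that pass through a state in }E\}\le\int_E|\langle v,n(x)\rangle|\,dx\,dv.
\end{equation}
In particular, the particles that hit a subset $M$ of the boundary have measure at most $\omega_0|M|$.

\subsection{Scattering measures and hollows}

We recall some terminology from \cite{P}. The \emph{scattering measure} $\nu_B$ is the image of $\mu$, restricted to the incident particles, under the map that sends a particle to the pair $(v,v^+)$. A \emph{retroreflector measure} is one supported in $\{v^+=-v\}$.

Let $B$ be a connected planar body. A \emph{hollow} $(\Omega,I)$ consists of a component $I$ of $\pl(\operatorname{Conv}B)\setminus B$, called the opening, and the component $\Omega$ of $\operatorname{Conv}B\setminus B$ that contains it. The particles entering through $I$ define a probability measure $\eta_{\Omega,I}$, the joint distribution of the angles of entrance and exit. When almost all these particles are reversed, this measure is denoted by $\eta_\star$. Theorem 3 of \cite{P} says that the measures of suitable notched angles converge to $\eta_\star$ in norm.

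\subsection{Piecewise smooth bodies}

In dimensions above two one has to say how the smooth pieces may meet. We use the standard condition of Whitney \cite{W}.

\begin{definition}\label{def smooth}
A body $B$ is \emph{piecewise smooth} if $\pl B$ is a finite disjoint union of $C^2$ submanifolds of various dimensions, called \emph{strata}, with the following property. Let $S\ne S'$ be strata, and let $x_k\in S$ and $y_k\in S'$ converge to $x\in S$. If the tangent spaces $T_{y_k}S'$ converge to $\tau$ and the directions $(y_k-x_k)/|y_k-x_k|$ converge to $q$, then $T_xS\subset\tau$ and $q\in\tau$.
\end{definition}

This class contains polyhedra, smooth bodies with corners, and all semialgebraic and subanalytic bodies \cite{GM}. In the plane it contains every body bounded by finitely many closed $C^2$ arcs that meet only at their endpoints. Cusps and conical points are allowed.

\section{Perfect and imperfect retroreflectors}\label{sect results}

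\subsection{A perfect retroreflector}

\begin{theorem}\label{t perfect}
For each polyhedron $P\subset\RRR^d$, $d\ge2$, and each $\ve>0$ there exists a perfect retroreflector $B\subset P$ with the following properties.
\begin{enumerate}
\item[\rm(a)] There is a homeomorphism of $P$ onto $B$ that moves each point by less than $\ve$ and fixes the points at distance at least $\ve$ from $\pl P$.
\item[\rm(b)] The boundary $\pl B$ has finite area, and its non-flat points form a closed set of zero area.
\item[\rm(c)] Almost every particle incident on $P$ is reflected by $B$ only at flat points, is reversed, and leaves along a line at distance less than $\ve$ from its initial line.
\item[\rm(d)] All the particles incident on $P$, except for a set of measure less than $\ve$, are simple for $B$.
\end{enumerate}
\end{theorem}

If $P$ is convex, then $B$ is a topological ball. In the plane it is then a closed Jordan domain with rectifiable boundary.

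\begin{remark}
The number $d$ in (d) is the least possible for flat mirrors. The vector $v^+-v$ is a linear combination of the normals at the points of reflection. So a particle reversed in fewer than $d$ reflections has its velocity in the span of fewer than $d$ normals. With countably many faces, such particles form a null set.
\end{remark}

\subsection{Polyhedra and hollows}

The first step of the construction already gives convergence in norm in every dimension, with a bounded number of reflections for most particles.

\begin{theorem}\label{t polyhedra}
For each polyhedron $P\subset\RRR^d$ and each $\ve>0$ there is a polyhedron $B_\ve\subset P$ with properties {\rm(a)} and {\rm(d)}. Consequently, $\nu_{B_\ve}$ converges in norm to a retroreflector measure as $\ve\to0$.
\end{theorem}

In the language of hollows, the limit in the theorem on the notched angle is attained.

\begin{corollary}\label{cor hollow}
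There is a planar hollow, bounded by its opening and a rectifiable arc, with $\eta_{\Omega,I}=\eta_\star$. There are also polygonal hollows for which the portion of particles reversed in exactly two reflections is arbitrarily close to $1$.
\end{corollary}

\subsection{Piecewise smooth bodies}

The body in theorem \ref{t perfect} has infinitely many faces. This cannot be avoided, even if curved faces are allowed.

\begin{theorem}\label{t smooth}
For every piecewise smooth body in $\RRR^d$, $d\ge2$, the particles that make exactly one reflection and are not reversed form a set of positive measure. In particular, such a body is never a perfect retroreflector.
\end{theorem}

The normalized resistance $r(B)$ of \cite{P} is the mean of $\frac12\langle v-v^+,v\rangle$ over the incident particles. Thus its supremum $1$ is attained by the bodies of theorem \ref{t perfect} and by no piecewise smooth body.

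\subsection{Comparison table}

The last column gives the number of reflections made by most particles.

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Shape & Dimension & Retroreflection & Reflections\\
\hline
Mushroom & any & weak limit & $1$\\
Helmet & $2$ & approximate & $3$\\
Tube & $2$ & limit in norm & $\to\infty$\\
Notched angle & $2$ & limit in norm & $\to\infty$\\
Theorem \ref{t polyhedra} & any & limit in norm & $d$\\
Theorem \ref{t perfect} & any & exact & $d$\\
\hline
\end{tabular}
\end{center}

Unlike the helmet and the notched angle, our hollows have overhanging walls and are not graphs of functions. Note also that theorem \ref{t smooth} concerns whole bodies. It does not decide whether a single piecewise smooth hollow can have $\eta_{\Omega,I}=\eta_\star$.

\section{Construction of the perfect retroreflector}\label{sect construction}

In this section $C$ denotes various constants that depend only on $d$.

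\subsection{Painted polyhedra and bricks}

\begin{definition}
A \emph{painted polyhedron} is a polyhedron $P$ together with finitely many $(d-1)$-dimensional convex polytopes $F_j\subset\pl P$, called \emph{patches}, with disjoint relative interiors. Their union $W$ is the \emph{painted set}, and the points of $\pl P\setminus W$ are \emph{mirror points}. Two conditions are required.
\begin{enumerate}
\item[(P1)] Every edge point lies in $W$, and none lies in the relative interior of a patch.
\item[(P2)] For each neighborhood $U$ of the set of edge points there is $\alpha>0$ such that every ray leaving a mirror point at an angle less than $\alpha$ with $\pl P$ meets $P$ again, and does so first in $U$.
\end{enumerate}
A particle is reflected at mirror points and is \emph{absorbed} when it reaches $W$. We say that $P$ is \emph{clean} for a set of particles $\EEE$ if each particle of $\EEE$ is either absorbed after finitely many reflections or reversed.
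\end{definition}

Any finite union of $(d-1)$-dimensional polytopes in $\pl P$ that contains the edge points can be cut into patches satisfying (P1). So it is usually enough to specify $W$. If all of $\pl P$ is painted, then (P2) is vacuous and $P$ is clean for all incident particles.

Consider the box $K=[-L,L]^{d-1}\times[-L,0]$. Its \emph{top} is the facet $x_d=0$, of area $T=(2L)^{d-1}$. The union of the other facets is its \emph{casing}.

\begin{definition}
A \emph{brick} is a painted polyhedron $G\subset K$ such that
\begin{enumerate}
\item[(B1)] $G$ contains a neighborhood of the casing in $K$, and there is a homeomorphism of $K$ onto $G$ that is the identity on the casing;
\item[(B2)] the closure of the set of mirror points lies in the interior of $K$.
\end{enumerate}
For $V\subset S_-$, let $\EEE_V$ be the set of lines that cross the top with direction in $V$. A \emph{$V$-brick} is a brick that is clean for $\EEE_V$. Its \emph{cost} and \emph{waste} are
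$$
c(G)=\frac{|W\setminus\text{casing}|}{T},\qquad
w(G,V)=\frac{\mu\{\text{particles of }\EEE_V\text{ that are not simple}\}}{T}.
$$
The infima of these quantities over all $V$-bricks are denoted by $c(V)$ and $w(V)$.
\end{definition}

Cost and waste do not change under scaling. The \emph{solid brick} is the box $K$ painted all over. It is a $V$-brick for every $V$, so $c(V)\le1$ and $w(V)\le\omega(V)$.

The first statement allows us to replace paint with bricks.

\begin{statement}\label{s substitution}
Let a painted polyhedron $P$ be clean for $\EEE$. To each patch $F_j$ assign a $V_j$-brick $G_j$ and an orthogonal map $O_j$ taking $e_d$ to the outer normal of $P$ on $F_j$. Suppose that each particle of $\EEE$ absorbed in the relative interior of $F_j$ arrives there with velocity in $O_jV_j$. Then for each $\ve>0$ there is a painted polyhedron $P'\subset P$, with painted set $W'$, that has the following properties.
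\begin{enumerate}
\item[\rm(i)] $P'$ is obtained from $P$ by replacing finitely many boxes of diameter less than $\ve$, whose tops lie in $W$, with copies of the bricks. The set $W'$ lies within $\ve$ of $W$. There is a homeomorphism $P\to P'$ that moves each point by less than $\ve$ and is the identity outside the boxes. If $P$ is a brick and the solid brick is assigned to the patches of its casing, then $P'$ is a brick.
\item[\rm(ii)] $P'$ is clean for $\EEE$. Let a particle of $\EEE$ not be absorbed by $P'$. If it is not absorbed by $P$, its two trajectories coincide. If it is absorbed by $P$, it leaves $P'$ along a line at distance less than $\ve$ from its initial line.
\item[\rm(iii)] With $T_j$ denoting the area of the top of $G_j$,
$$
|W'|\le\sum_j c(G_j)|F_j|+\ve,\qquad |\pl P'|\le|\pl P|+\sum_j\frac{|\pl G_j|}{T_j}\,|F_j|.
$$
\item[\rm(iv)] The particles of $\EEE$ that are simple for $P$ but not for $P'$ have measure less than $\ve$. The particles of $\EEE$ that are absorbed by $P$ before any reflection and are not simple for $P'$ have measure at most $\sum_j w(G_j,V_j)|F_j|+\ve$.
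\end{enumerate}
\end{statement}

When $P$ is a brick and $\EEE=\EEE_V$, no particle reaches the interior of a patch of the casing. We then always assign to these patches the solid brick and $V_j=\emptyset$. They contribute equally to both sides of the first inequality in (iii) and contribute nothing to (iv), so they can be ignored.

The second statement provides the bricks.

\begin{statement}\label{s bricks}
One has $c(S_-)=0$ and $w(S_-)=0$.
\end{statement}

We first deduce the theorems from these two statements. Statement \ref{s bricks} is then proved with the help of statement \ref{s substitution}, whose proof is independent of the rest and closes the section.

\subsection{Passage to the limit}

\begin{proof}[Proof of theorems \ref{t perfect} and \ref{t polyhedra}]
Fix $S_-$-bricks $G^*$ and $G$ with
$$
w(G^*,S_-)\,|\pl P|<\ve/2,\qquad c(G)\le1/4.
$$
Let $\EEE$ be the set of particles incident on $P$, and let $P_0$ be $P$ painted all over. Obtain $P_{n+1}$ from $P_n$ by statement \ref{s substitution} with a parameter $\ve_n$, using $G^*$ on all patches for $n=0$ and $G$ on all patches for $n\ge1$. Let $W_n$ be the painted set of $P_n$, and let $H_n:P\to P_n$ be the composition of the homeomorphisms from (i). Put
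$$
B=\bigcap_n P_n.
$$

The numbers $\ve_n$ are chosen as follows. Once $P_n$, $n\ge1$, is built, cover $W_n$ by finitely many open balls whose radii satisfy $\sum r_i^{d-1}\le C|W_n|$. Denote their union by $U_n$. Take $\kappa_n>0$ such that
$$
\kappa_n<\dist(W_n,\RRR^d\setminus U_n),\qquad
|H_n(x)-H_n(y)|>2\kappa_n\ \text{ if }\ |x-y|\ge1/n.
$$
We require that
\begin{equation}\label{choice}
\sum_{m\ge0}\ve_m<\frac\ve2,\qquad\text{and}\qquad
\ve_n\le\frac{|W_n|}4,\quad \sum_{m\ge n}\ve_m<\kappa_n\quad(n\ge1).
\end{equation}
This can be arranged by imposing finitely many upper bounds on each $\ve_m$. By (iii), $|W_{n+1}|\le|W_n|/2$ for $n\ge1$. Hence $\sum|W_n|<\infty$ and $\sup|\pl P_n|<\infty$. By (i), all the boxes used after $P_n$ is built lie within $\sum_{m\ge n}\ve_m$ of $W_n$.

\smallskip
(a) The maps $H_n$ converge uniformly to a continuous map $H:P\to B$. It moves each point by less than $\ve$ and fixes the points at distance at least $\ve$ from $\pl P$. Since $|H-H_n|<\kappa_n$, it is injective. If $b\in B$, then $b=H_n(x_n)$ for some $x_n\in P$, and a limit point of the sequence $x_n$ is mapped to $b$. So $H$ is a homeomorphism onto $B$. By invariance of domain, $B$ is the closure of its interior.

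\smallskip
(b) The set $Z=\bigcap_n U_n$ has zero area. Let $p\in\pl B\setminus Z$, say $p\notin U_n$. The boxes used after $P_n$ is built lie in a compact subset of $U_n$. Hence $B$ and all $P_m$, $m\ge n$, coincide near $p$. Since $p\notin W_n$, the point $p$ is flat. Thus the set of non-flat points, which is closed by definition, lies in $Z$. Moreover, each point of $\pl B\setminus Z$ belongs to $\pl P_m$ for all large $m$. By Fatou's lemma, $|\pl B|\le\sup|\pl P_m|<\infty$.

\smallskip
(c) By \eqref{invariance}, the particles absorbed by $P_n$ have measure at most $\omega_0|W_n|$. By the Borel--Cantelli lemma, almost every particle of $\EEE$ is absorbed by only finitely many $P_n$. It is absorbed by $P_0$, so there is a last such polyhedron, say $P_{n-1}$. By (ii), the particle has one and the same trajectory in all $P_m$, $m\ge n$. It is reversed, and its initial and final lines are less than $\ve_{n-1}$ apart.

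The points of reflection belong to all $P_m$, hence to $B$. The rest of the trajectory avoids $P_n\supset B$. By \eqref{invariance} applied to each $P_n$, for almost every particle none of these points is in $Z$. Near such a point $B$ coincides with $P_m$ for large $m$. So the trajectory is a billiard trajectory for $B$, with reflections at flat points. In particular, $B$ is a perfect retroreflector.

\smallskip
(d) By (iv), the particles of $\EEE$ that are not simple for $P_1$ have measure less than $\ve/2+\ve_0$. The step from $P_n$ to $P_{n+1}$ adds a set of measure less than $\ve_n$ to them. Now (d) follows from \eqref{choice} and the proof of (c).

\smallskip
For theorem \ref{t polyhedra}, let $B_\ve$ be $P_1$ with the paint removed. The simple particles do not touch the paint, so they remain simple. The measure $\nu_{B_\ve}$ is therefore within $2\ve$, in norm, of the image of $\mu|_\EEE$ under the map that sends a particle to $(v,-v)$.
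\end{proof}

\begin{proof}[Proof of corollary \ref{cor hollow}]
Let $P$ be a square. Its vertices are never removed, so $\operatorname{Conv}B=\operatorname{Conv}B_\ve=P$. All mirror points of all $P_n$ lie in the interior of $P$. Hence every particle reversed by some $P_n$ enters a hollow, and it goes to infinity as soon as it leaves that hollow. So $B$ has hollows, and by (b) and (c) each of them has the required properties. For $B_\ve$, the portion of simple particles among those entering the hollows tends to $1$ as $\ve\to0$. At least one hollow does as well as the average.
\end{proof}

\subsection{Two mushroom bricks}

Both bricks that we need have the following form; see figure \ref{fig bricks}. The \emph{opening} is the cube $A=[-1,1]^{d-1}\times\{0\}$, and the \emph{stem} is $[-1,1]^{d-1}\times[-\sigma,0]$ with a small $\sigma>0$. The \emph{cap} is a convex polytope $Q$ that lies in the interior of $K$ and in the half-space $x_d\le-\sigma$. It has a facet in the plane $x_d=-\sigma$ that contains the base of the stem in its relative interior. The part of this facet outside the stem is the \emph{lid}. The brick is the closure of $K\setminus(Q\cup\text{stem})$. Condition (B1) is checked in subsection \ref{app topology}.

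\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\begin{scope}
\filldraw[fill=gray!20,line width=1.8pt]
(-2.6,0)--(-0.5,0)--(-0.5,-0.25)--(-2,-0.25)--(-2,-2.25)--(2,-2.25)--(2,-0.25)--(0.5,-0.25)--(0.5,0)--(2.6,0)--(2.6,-2.7)--(-2.6,-2.7)--cycle;
\draw[dashed] (-0.5,0)--(0.5,0);
\draw[->,red] (-0.54,0.5)--(1.3,-2.2);
\draw[->,red] (-0.04,0.5)--(1.42,-2.2);
\node at (-1,-1.3) {$Q$};
\node at (0,-3.1) {(a)};
\end{scope}
\begin{scope}[xshift=6.2cm]
\filldraw[fill=gray!20,line width=0.4pt]
(-2.6,0)--(-0.5,0)--(-0.5,-0.25)--(-2,-0.25)--(0,-2.25)--(2,-0.25)--(0.5,-0.25)--(0.5,0)--(2.6,0)--(2.6,-2.7)--(-2.6,-2.7)--cycle;
\draw[line width=1.8pt]
(-0.85,-0.25)--(-0.5,-0.25)--(-0.5,0)--(-2.6,0)--(-2.6,-2.7)--(2.6,-2.7)--(2.6,0)--(0.5,0)--(0.5,-0.25)--(0.85,-0.25);
\draw[line width=1.8pt] (-1.82,-0.25)--(-2,-0.25)--(-1.88,-0.37);
\draw[line width=1.8pt] (1.82,-0.25)--(2,-0.25)--(1.88,-0.37);
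\draw[line width=1.8pt] (-0.1,-2.15)--(0,-2.25)--(0.1,-2.15);
\draw[dashed] (-0.5,0)--(0.5,0);
\draw[->,red] (0.23,0.5)--(0.327,-1.923)--(-0.354,-1.896)--(-0.45,0.5);
\node at (0.9,-0.75) {$Q$};
\node at (0,-3.1) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) The chamber brick. (b) The corner brick. Thick lines are painted. The drawing is not to scale.}
\label{fig bricks}
\end{figure}

The first brick splits the incoming light into narrow beams. The second one deals with a narrow beam and yields the following statement.

\begin{statement}\label{s narrow}
There is $\theta_0=\theta_0(d)>0$ with the following property. Let $u$ be a unit vector with $u_d\le-1/\sqrt d$, let $0<\theta\le\theta_0$, and let $V=\{v\in S^{d-1}:|v-u|\le\theta\}$. Then $c(V)=0$ and $w(V)\le C\theta^d$.
\end{statement}

\begin{proof}[Proof of statement \ref{s bricks}]
For large $R$, the \emph{chamber brick} has $L=2R$ and $Q=[-R,R]^{d-1}\times[-R,-\sigma]$. Paint it all over. It is then an $S_-$-brick that absorbs each particle before any reflection. Cut its surface into patches of diameter at most $1$.

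Let $F_j$ be a patch on a side or on the bottom of $Q$. Fix $p_j\in F_j$ and put $u_j=p_j/|p_j|$. Since $R\le|p_j|\le R\sqrt d$, the outer normal $n_j$ of the brick on $F_j$ satisfies
$$
\langle u_j,n_j\rangle=-R/|p_j|\le-1/\sqrt d.
$$
A particle absorbed in $F_j$ comes straight from $A$, so its velocity is within $\theta=C/R$ of $u_j$. Choose $O_j$ with $O_je_d=n_j$, and let $V_j$ be the spherical cap of radius $\theta$ around $O_j^{-1}u_j$. Statement \ref{s narrow} applies to $V_j$. The patches of the lid receive no particles, so we may assign any such spherical cap to them. The total area of the patches on $\pl Q$ is at most $CR^{d-1}$.

Apply statement \ref{s substitution} with $V_j$-bricks on $\pl Q$, an $S_-$-brick on the top outside $A$, and the solid brick on the walls of the stem. These walls have area $C\sigma$. Take first bricks of nearly minimal cost and then bricks of nearly minimal waste. By (iii) and (iv),
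\begin{align*}
T\,c(S_-)&\le(T-|A|)\,c(S_-)+C\sigma,\\
T\,w(S_-)&\le(T-|A|)\,w(S_-)+CR^{d-1}R^{-d}+C\sigma.
\end{align*}
Letting $\sigma\to0$, we get $c(S_-)=0$ and $|A|\,w(S_-)\le C/R$. It remains to let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of statement \ref{s narrow}]
Choose an orthonormal basis $f_1,\dots,f_d$ with $\sum f_i=-\sqrt d\,u$. For $\ell>0$ put $a=\ell u$ and
$$
\Gamma=\{x:\langle x-a,f_i\rangle\ge0\text{ for all }i\},\qquad
\Pi=[-L/2,L/2]^{d-1}\times[-L/2,-\sigma].
$$
The \emph{corner brick} has the cap $Q=\Gamma\cap\Pi$. In subsection \ref{app corner} we choose $\ell$, $L$ and $C_0$, depending only on $d$, such that the following holds for all small $\theta$ and $\sigma$.

\begin{quote}
The upper facet of $Q$ contains $[-2,2]^{d-1}\times\{-\sigma\}$ in its relative interior. A trajectory of the billiard in the orthant $\Gamma$ that starts at $x\in A$ with velocity $v\in V$ is reflected once in each of the $d$ facets, at interior points of $\Pi$, and then has velocity $-v$. In the layer $-\sigma\le x_d\le0$, its first segment stays within $C_0(\theta+\sigma)$ of $x$, and its last segment stays within $C_0(\theta+\sigma)$ of $-x$.
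\end{quote}

Call the \emph{rim} the part of the lid that lies under the cube $[-b,b]^{d-1}$, where $b=1+C_0(\theta+\sigma)<2$. Paint the casing, the top outside $A$, the walls of the stem and the rim. Paint also narrow \emph{strips}, of total area at most $\sigma$ and disjoint from the rim, that form a neighborhood of the $(d-2)$-dimensional faces of $Q$ in $\pl Q$.

Conditions (P1) and (B2) are clear. To check (P2), consider a ray that leaves a facet $F$ of $Q$ at a small angle. It reaches another facet of $Q$ close to the hyperplane of $F$. By convexity and compactness, this happens near the relative boundary of $F$. That boundary consists of edge points of the brick and is separated from the base of the stem. So (P2) holds.

A particle of $\EEE_V$ that crosses the top outside $A$ is absorbed at once. A particle that enters through $A$ follows the trajectory described above, unless it is absorbed on the way. It is therefore either simple, or absorbed by a wall of the stem, by a strip, or by the rim. In the last case it arrives with velocity in $-V$. Thus we have a $V$-brick.

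Since $A$ is centrally symmetric, a particle entering through $A$ is simple unless it hits a strip or enters within $C_0(\theta+\sigma)$ of the boundary of $A$. By \eqref{invariance}, these exceptional particles have measure at most
$$
C(\theta+\sigma)\,\omega(V)+\omega_0\sigma.
$$

Apply statement \ref{s substitution}. On the top outside $A$ use a $V$-brick with $O_j=\mathrm{Id}$. On the rim, where the outer normal is $-e_d$, use the same brick with $O_j=-\mathrm{Id}$. On the stem and the strips use the solid brick. The rim has area at most $C(\theta+\sigma)$. Taking a $V$-brick of nearly minimal cost, and then one of nearly minimal waste, we obtain
\begin{align*}
T\,c(V)&\le\big(T-|A|+C(\theta+\sigma)\big)\,c(V)+C\sigma,\\
T\,w(V)&\le\big(T-|A|+C(\theta+\sigma)\big)\,w(V)+C(\theta+\sigma)\,\omega(V)+C\sigma.
\end{align*}
Let $\sigma\to0$, and take $\theta_0$ so small that $C\theta_0\le|A|/2$. Then $c(V)=0$ and $w(V)\le C\theta\,\omega(V)\le C\theta^d$.
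\end{proof}

\subsection{Replacing paint with bricks}

\begin{proof}[Proof of statement \ref{s substitution}]
\emph{Step 1: the construction.}
Let $\Sigma$ be the union of the relative boundaries of the patches. It has zero area and contains all edge points. Choose a neighborhood $M_0$ of $\Sigma$ in $\pl P$ that is a finite union of $(d-1)$-dimensional polytopes, lies within $\ve$ of $\Sigma$, and has small area.

By compactness, there is $r>0$ such that for each $p\in\pl P\setminus M_0$ the open ball of radius $r$ around $p$ meets $P$ in a half-ball whose flat side $D(p)$ does not meet $\Sigma$. The disc $D(p)$ either lies in the relative interior of one patch or consists of mirror points.

Next choose a small $\alpha>0$ such that:
\begin{enumerate}
\item[(1)] every ray leaving a mirror point at an angle less than $\alpha$ next meets $P$ in $M_0$;
\item[(2)] each $G_j$ absorbs every particle that crosses its top at an angle less than $\alpha$.
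\end{enumerate}
The first is possible by (P2). The second is possible because such a particle meets $G_j$ close to the plane of the top, where by (B2) there are no mirror points. Put
$$
\delta=\min\{\ve,\ \tfrac14\,r\sin\alpha\}.
$$

Tile the hyperplane of $F_j$ by a grid of cubes that are images of the top of $G_j$ under maps $x\mapsto b+sO_jx$. Take $s$ so small that the corresponding boxes have diameter less than $\delta$, and keep only the cubes contained in $F_j\setminus M_0$. Each of the boxes lies in one of the half-balls, so it lies in $P$ and meets $\pl P$ only in its top. Boxes under different patches are disjoint, since their tops are at least $r$ apart. Boxes under the same patch meet only along their casings.

Replace each box with the corresponding copy of $G_j$, and call the result $P'$. The \emph{margin} $M$ is the union of $M_0$ and the closure of the part of $W$ not covered by the tops. Let $W'$ consist of $M$ and the patches of the copies that are not on their casings. By taking $|M_0|$, then $\alpha$, and then $s$ small enough, we ensure that
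\begin{equation}\label{small}
|M|<\ve,\qquad \omega_0|M|+|\pl P|\;\omega\{v\in S_-:|v_d|<\sin\alpha\}<\ve.
\end{equation}

By (B1), $P'$ coincides with $P$ near all the casings. So the edge points of $P'$ are those of $P$ and those of the copies away from their casings. All of them are painted, which gives (P1). Condition (P2) is inherited from $P$ and the bricks. Indeed, a ray that leaves an old mirror point at a small angle meets $P$ near an old edge point, where $P'=P$. A ray that leaves a mirror point of a copy at a small angle meets that copy near one of its edge points, and by (B1) it does so away from the casing.

The homeomorphisms from (B1) fit together with the identity outside the boxes. (For the solid brick we take the identity.) This proves (i) and (iii). If $P$ is a brick, its casing is disjoint from the boxes under the other patches, so (B1) and (B2) are preserved.

\smallskip
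\emph{Step 2: bad hits.}
Follow a particle in the billiard of $P'$. A \emph{hit} is an arrival at $\pl P$ from the exterior of $P$. It is \emph{bad} if it occurs in $M$ or at an angle less than $\alpha$, and \emph{good} otherwise. A hit outside $M$ occurs either at a mirror point of both $P$ and $P'$, or on the top of a copy.

A particle that makes a bad hit is absorbed. This happens at once if the hit is in $M$, at the next hit by (1) if it is at a mirror point, and in the copy by (2) if it is on a top. By \eqref{invariance} and \eqref{small}, the particles that make a bad hit have measure less than $\ve$.

\smallskip
\emph{Step 3: parallel rays.}
We prove the following claim.
\begin{quote}
Let two parallel rays leave points $p,p'\in\pl P\setminus M_0$, with $p'\in D(p)$, at an angle at least $\alpha$. Let the distance between their lines be at most $\delta$. Suppose that each ray either never meets $P$ again or next makes a good hit. Then either neither ray meets $P$ again, or they hit it at points $q,q'$ with $q'\in D(q)$.
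\end{quote}
Let $v$ be the direction of the rays. We have $|p-p'|\le\delta/\sin\alpha\le r/4$. Suppose that at least one ray meets $P$. For points of $\pl P\setminus M_0$ the relation $p'\in D(p)$ just means $|p-p'|<r$, so the claim is symmetric in the two rays. Hence we may assume that the ray from $p$ hits $P$ at $q$, and that the other ray does not meet $P$ at a point $q'$ with $\langle q',v\rangle<\langle q,v\rangle$.

The hit at $q$ is good. So the second line crosses $D(q)$ at a point $q^*$ with $|q^*-q|\le r/4$. Since $|q-p|\ge r$, we have $\langle q^*-p',v\rangle\ge r/2>0$. Thus the second ray does meet $P$, at $q^*$ or earlier, and its first point $q'$ in $P$ satisfies
$$
\langle q,v\rangle\le\langle q',v\rangle\le\langle q^*,v\rangle\le\langle q,v\rangle+r/4.
$$
Therefore $|q'-q^*|\le r/4$ and $|q'-q|\le r/2$. This gives $q'\in D(q)$.

\smallskip
\emph{Step 4: retracing the path.}
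Consider a particle of $\EEE$ that makes no bad hits. If it is not absorbed by $P$, then it has the same trajectory in $P'$ as in $P$, and so it is reversed.

Otherwise it is reflected at mirror points $p_1,\dots,p_k$, $k\ge0$, and arrives at a point $p_{k+1}$ on the top of a copy of some $G_j$, with velocity in $O_jV_j$. Either it is absorbed in this copy, or it leaves the copy through the same top with the opposite velocity, at a point less than $\delta$ from $p_{k+1}$.

In the latter case, compare its further motion with the initial path traversed backwards, that is, with the path $p_{k+1},p_k,\dots,p_1,\infty$. All hits on both paths are good. If $k\ge1$, step 3 shows that the particle next hits the disc $D(p_k)$, which consists of mirror points. The two rays are then reflected in the same hyperplane. They remain parallel, and the distance between their lines does not change. Repeating the argument, we see that the particle is reflected in $D(p_k),\dots,D(p_1)$. One more application of step 3 shows that it then goes to infinity. So it is reversed, and its final line is less than $\delta$ from its initial line. Together with step 2, this proves (ii).

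It remains to prove (iv). By step 2 we may disregard the particles that make a bad hit. Of the others, those that are simple for $P$ keep their trajectories. Those absorbed by $P$ before any reflection have $k=0$, and so they are simple for $P'$ whenever they are simple for the copy they enter. The lines that cross the top of a copy of $G_j$ with direction in $O_jV_j$ and are not simple for it have measure $w(G_j,V_j)$ times the area of that top. Summing over the copies gives (iv).
\end{proof}

\section{Piecewise smooth bodies are not perfect}\label{sect smooth}

Theorem \ref{t smooth} is a consequence of the following geometric fact.

\begin{statement}\label{s normal}
Every piecewise smooth body $B$ has a regular boundary point $x$ such that the open ray from $x$ along the outer normal $n$ does not meet $B$.
\end{statement}

\begin{proof}[Proof of theorem \ref{t smooth}]
If $x'\in\pl B$ is close to $x$ and $v'$ is close to $n$, then the open ray from $x'$ in the direction $v'$ does not meet $B$ either. Near $x$ this follows from transversality, and away from $x$ from compactness. So for each $x'\in\pl B$ close to $x$ and each $v$ close to $-n$ there is a particle with velocity $v$ whose only reflection is at $x'$. These particles form a set of positive measure. Such a particle is reversed only if $v$ is normal to $\pl B$ at $x'$, which happens on a null set.
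\end{proof}

\begin{remark}
The idea of the proof of statement \ref{s normal} is easy to see when $\pl B$ has only finitely many non-regular points. In this case no condition at those points is needed. Choose coordinates $(x',x_d)$ such that the origin is the only highest point of $B$. For small $\lambda>0$, the function $x_d+\lambda\log|x'|$ attains its maximum on $B$ near the origin but not at it, hence at a regular point. The normal there is parallel to $(\lambda x'/|x'|^2,1)$. Both $x_d$ and $|x'|$ increase along this ray, so it does not meet $B$. In general we move in a similar way from each stratum to one of higher dimension.
\end{remark}

\begin{proof}[Proof of statement \ref{s normal}]
Put $X=\pl B$, and let $N_x$ be the normal space at $x$ to the stratum containing $x$. Call $x\in X$ \emph{protruding} if there is a $C^2$ function $g$, defined near $x$, such that
\begin{enumerate}
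\item[(1)] the restriction of $g$ to $X$ has a local maximum at $x$;
\item[(2)] the Hessian $D^2g(x)$ is positive definite on $N_x$;
\item[(3)] for each unit $n\in N_x$ with $\langle\nabla g(x),n\rangle\ge0$, the ray $x+tn$, $t>0$, does not meet $X$.
\end{enumerate}
A point of $X$ farthest from the origin is protruding, with $g(y)=|y|^2$. Choose a protruding point $x$ whose stratum $S$ has the largest possible dimension.

We shall prove that $X=S$ near $x$. The statement follows from this. Indeed, $X$ separates each small ball around $x$, so $\dim S=d-1$ and $x$ is regular. By (3), one of the two normal rays does not meet $X$. It is unbounded, so it lies outside $B$.

Suppose, then, that $x$ is a limit point of $X\setminus S$. We shall find a protruding point in a stratum of higher dimension.

\smallskip
\emph{Local coordinates.}
Assume that $x=0$ and $g(0)=0$, and write $N=N_0$. Near $0$, in the splitting $y=y'+y''\in T_0S\oplus N$, the stratum $S$ is a graph $y''=f(y')$ with $f(0)=0$ and $Df(0)=0$. Put
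$$
\Phi(y)=y''-f(y'),\qquad \rho(y)=|\Phi(y)|.
$$
The vector $\Phi(y)\in N$ joins a point of $S$ to $y$, and $\nabla\rho=\Phi/|\Phi|+o(1)$ as $y\to0$. So definition \ref{def smooth} gives the following. If $y_k\in X\setminus S$, $y_k\to0$, and $n_k\in N_{y_k}$ are unit vectors, then
\begin{equation}\label{whitney}
\dist(n_k,N)\to0\qquad\text{and}\qquad a_k:=\langle\nabla\rho(y_k),n_k\rangle\to0.
\end{equation}
It also shows that the stratum of $y_k$ has dimension greater than $\dim S$ for large $k$, because any limit of the tangent spaces contains $T_0S$ and a unit vector of $N$.

Subtracting a small multiple of $|y|^2$ from $g$ preserves (1)--(3) and makes the maximum strict. The function $\rho^2$ is $C^2$, and its Hessian at $0$ equals $2\,\mathrm{Id}$ on $N$. So we can fix a small open ball $U$ around $0$ and $\gamma>0$ such that $\rho<1$ on $\bar U$, $g<0$ on $X\cap\bar U\setminus\{0\}$, and
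\begin{equation}\label{hessians}
D^2g(y)(n,n)\ge2\gamma,\qquad D^2(\rho^2)(y)(n,n)\ge1
\end{equation}
for all $y\in\bar U$ and all unit $n$ with $\dist(n,N)\le\gamma$.

\smallskip
\emph{What has to be constructed.}
We shall find functions $g_k=g+\phi_k(\rho)$ whose maxima on $X\cap\bar U$ are attained at points $y_k\notin S$, such that $y_k\to0$ and the numbers $\phi_k'(\rho(y_k))$ are bounded. They will have the following property. Let $n_k\in N_{y_k}$ be any unit vectors with $\langle\nabla g_k(y_k),n_k\rangle\ge0$. Then for large $k$ there is $\beta_k>0$ such that
\begin{equation}\label{growth}
g_k(y_k+tn_k)-g_k(y_k)\ge t\,\langle\nabla g_k(y_k),n_k\rangle+\beta_kt^2,
\end{equation}
both for all small $t>0$ and for all $t>0$ with $y_k+tn_k\in X\cap\bar U$.

This will suffice. Inequality \eqref{growth} gives $D^2g_k(y_k)(n_k,n_k)>0$. By the maximality of $y_k$, it also shows that the ray $y_k+tn_k$, $t>0$, does not meet $X\cap\bar U$. Further, by \eqref{whitney} and the boundedness of $\phi'_k(\rho(y_k))$, every limit point $n$ of the sequence $n_k$ satisfies $n\in N$ and $\langle\nabla g(0),n\rangle\ge0$. If infinitely many of the rays met the compact set $X\setminus U$, the ray from $0$ in such a direction $n$ would meet it too, contrary to (3). Since the vectors $n_k$ were arbitrary, $y_k$ is protruding for large $k$, with the function $g_k$. This contradicts the choice of $x$.

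Below, $C$ denotes constants independent of $k$. There are two cases.

\smallskip
(I) \emph{For each $k$, the function $g_k=g+\rho/k$ takes a positive value on $X\cap\bar U$.}

A point of maximum $y_k$ is not in $S$, where $g_k=g\le0$. Since $g(y_k)>-1/k$, we have $y_k\to0$. For $y\notin S$ and unit $n$, Taylor's formula for $\Phi$ gives, within $\bar U$,
$$
\rho(y+tn)\ge\Big\langle\Phi(y+tn),\frac{\Phi(y)}{|\Phi(y)|}\Big\rangle
\ge\rho(y)+t\langle\nabla\rho(y),n\rangle-Ct^2.
$$
Together with \eqref{hessians}, this proves \eqref{growth} with $\beta_k=\gamma-C/k$.

\smallskip
(II) \emph{There is $c>0$ such that $g\le-c\rho$ on $X\cap\bar U$.}

Put $\Lambda=2|\nabla g(0)|+1$. We first show that there are points $z_k\in X\setminus S$ with
\begin{equation}\label{zk}
z_k\to0,\qquad g(z_k)\ge-\Lambda\rho(z_k).
\end{equation}
If not, then $h=g+\Lambda\rho$ is negative on $X\cap\bar U'\setminus\{0\}$ for a smaller ball $U'$. Let $\tilde y_k$ maximize $h+k^{-1}\log\rho$ on $(X\setminus S)\cap\bar U'$. For each $z$ in this set we have $h(\tilde y_k)\ge h(z)+k^{-1}\log\rho(z)$, and $z$ can be taken arbitrarily close to $0$. Hence $h(\tilde y_k)\to0$ and $\tilde y_k\to0$. For large $k$, the gradient of the maximized function at $\tilde y_k$ is normal to the stratum of $\tilde y_k$. This gradient is $\nabla g+b_k\nabla\rho$ with $b_k\ge\Lambda>2|\nabla g(\tilde y_k)|$. So it is nonzero and makes an angle at most $\pi/6+o(1)$ with $\nabla\rho$. This contradicts \eqref{whitney} and proves \eqref{zk}.

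Now put $\lambda_k=\rho(z_k)$ and
$$
g_k=g+\lambda_k\log(\rho/\lambda_k),
$$
with $g_k=-\infty$ on $S$. Let $y_k$ be a point of maximum of $g_k$ on $X\cap\bar U$, and let $u_k=\rho(y_k)/\lambda_k$. Comparing $y_k$ with $z_k$, we get
$$
-\Lambda\le g_k(y_k)/\lambda_k\le-cu_k+\log u_k.
$$
Hence $1/C\le u_k\le C$ and $g(y_k)\ge-C\lambda_k$. In particular, $y_k\to0$, and $\phi_k'(\rho(y_k))=1/u_k$ is bounded.

Write $t=s\rho(y_k)=su_k\lambda_k$. By \eqref{hessians}, as long as $y_k+tn_k\in\bar U$,
\begin{align}
g(y_k+tn_k)&\ge g(y_k)+t\,\langle\nabla g_k(y_k),n_k\rangle-\lambda_ka_ks,\label{est g}\\
\rho^2(y_k+tn_k)&\ge\rho^2(y_k)\,(1+2a_ks+s^2/2).\label{est rho}
\end{align}
For large $k$, the last factor is positive and at least $s^2/4$. If $y_k+tn_k\in X\cap\bar U$, then the inequality $g\le-c\rho$ at this point gives $-C-a_ks\le-cu_ks/2$. Since $a_k\to0$, it follows that $s\le s_0$ for large $k$, with $s_0$ independent of $k$.

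Combining \eqref{est g} and \eqref{est rho}, we obtain
$$
g_k(y_k+tn_k)-g_k(y_k)\ge t\,\langle\nabla g_k(y_k),n_k\rangle+\frac{\lambda_k}2\,\psi(a_k,s),
$$
where $\psi(a,s)=\log(1+2as+s^2/2)-2as$. The function $\psi(a,s)/s^2$ extends continuously to $s=0$, and for $a=0$ it is positive on $[0,s_0]$. So for large $k$ the ratio $\psi(a_k,s)/s^2$ is bounded below by a positive constant on $[0,s_0]$. This proves \eqref{growth} and completes the proof.
\end{proof}

\section{Appendix}

\subsection{Mushroom bricks satisfy (B1)}\label{app topology}

Let $\Omega$ be the union of the cap and the stem, and let $G$ be the closure of $K\setminus\Omega$. The set $\Omega$ is disjoint from the casing, so only the homeomorphism has to be constructed.

Take a point $o$ in the interior of $Q$ on the $x_d$-axis. Let $\Omega'\subset K$ be the pyramid with base $A$ and apex on this axis slightly below $o$. Each ray from $o$ meets each of $\pl\Omega$, $\pl\Omega'$ and $\pl K$ at exactly one point, and by compactness these points depend continuously on the ray. For the rays through $A$ the three points coincide. For all other rays the first two are interior to $K$.

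On each ray, map the segment between $\pl\Omega$ and $\pl K$ affinely onto the segment between $\pl\Omega'$ and $\pl K$. This gives a homeomorphism of $G$ onto the closure $G'$ of $K\setminus\Omega'$ that is the identity on the casing. The set $G'$ lies between the bottom of $K$ and the graph of a continuous function that is greater than $-L$ and vanishes outside $A$. Stretching the vertical segments maps $G'$ homeomorphically onto $K$ and fixes the casing.

\subsection{Trajectories in the corner}\label{app corner}

Assume that $\ell>2d$, $\ell\theta\le1$, $\theta\le1/(2\sqrt d)$ and $\sigma<1$. Use the coordinates $y_i(x)=\langle x-a,f_i\rangle=\ell/\sqrt d+\langle x,f_i\rangle$. They are positive on $[-2,2]^{d-1}\times[-1,0]$, so this set is interior to $\Gamma$.

The trajectory that starts at $x\in A$ with velocity $v\in V$ is given by
$$
y_i(t)=\big|\,y_i(x)+t\langle v,f_i\rangle\,\big|,\qquad i=1,\dots,d.
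$$
Here $\langle v,f_i\rangle$ is within $\theta$ of $-1/\sqrt d$. So the $i$th facet is hit exactly once, at a time $t_i$ with $|t_i-\ell|\le2\sqrt d(\sqrt d+1)$. At this time the distance from the particle to $a$ is
$$
|x+t_iv-a|\le|x|+|t_i-\ell|+\ell\theta\le C_1:=(2\sqrt d+1)(\sqrt d+1).
$$
Fix $\ell=\sqrt d\,(C_1+2)$, which exceeds $2d$, and $L=4(\ell+C_1)$. Since $a_d\le-\ell/\sqrt d$, all points of reflection lie below the plane $x_d=-1$ and in the interior of $\Pi$.

After the last reflection the position of the particle is $2a-x-tv$. It reaches the plane $x_d=0$ at $t=2a_d/v_d$, at the point
$$
-x+2\ell\Big(u-\frac{u_d}{v_d}\,v\Big).
$$
Since $|v_d|\ge1/(2\sqrt d)$ and $|v-u|\le\theta$, this point is within $C\theta$ of $-x$. Finally, the first and the last segments each cross the layer $-\sigma\le x_d\le0$ in time at most $2\sqrt d\,\sigma$. This gives the required bounds, with a constant $C_0$ that depends only on $d$.

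\begin{thebibliography}{99}

\bibitem{ABS} O. Angel, K. Burdzy and S. Sheffield. \emph{Deterministic approximations of random reflectors}. Trans. Amer. Math. Soc. \textbf{365} (2013), 6367--6383.

\bibitem{BKMP} P. Bachurin, K. Khanin, J. Marklof and A. Plakhov. \emph{Perfect retroreflectors and billiard dynamics}. J. Mod. Dyn. \textbf{5} (2011), 33--48.

\bibitem{Bun} L. Bunimovich. \emph{Mushrooms and other billiards with divided phase space}. Chaos \textbf{11} (2001), 802--808.

\bibitem{GM} M. Goresky and R. MacPherson. \emph{Stratified Morse Theory}. Springer, 1988.

\bibitem{GPT} P. Gouveia, A. Plakhov and D. Torres. \emph{Two-dimensional body of maximum mean resistance}. Appl. Math. Comput. \textbf{215} (2009), 37--52.

\bibitem{P06} A. Plakhov. \emph{Billiards in unbounded domains reversing the direction of motion of a particle}. Russian Math. Surveys \textbf{61} (2006), 179--180.

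\bibitem{P09} A. Plakhov. \emph{Billiards and two-dimensional problems of optimal resistance}. Arch. Ration. Mech. Anal. \textbf{194} (2009), 349--381.

\bibitem{P} A. Plakhov. \emph{Mathematical retroreflectors}. arXiv:1005.3466 (2010).

\bibitem{PG} A. Plakhov and P. Gouveia. \emph{Problems of maximal mean resistance on the plane}. Nonlinearity \textbf{20} (2007), 2271--2287.

\bibitem{PR} A. Plakhov and V. Roshchina. \emph{Fractal bodies invisible in 2 and 3 directions}. arXiv:1107.5667 (2011).

\bibitem{Tab} S. Tabachnikov. \emph{Geometry and Billiards}. Amer. Math. Soc., 2005.

\bibitem{W} H. Whitney. \emph{Tangents to an analytic variety}. Ann. of Math. \textbf{81} (1965), 496--549.

\end{thebibliography}

\end{document}
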